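\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathbb{F}}
\newcommand\OO{\mathcal{O}}
\newcommand\CC{\mathcal{C}}
\newcommand\HH{\mathcal{H}}
\newcommand\pl{\mathfrak{p}}
\newcommand\ql{\mathfrak{q}}
\newcommand\srk{\mathrm{srk}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Linearized AG codes by counting dimensions]{The parameters of linearized Algebraic Geometry codes by counting dimensions}
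\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berardini and Caruso bounded the dimension and the minimum sum-rank distance of linearized Algebraic Geometry codes. Their distance bound rests on a study of the reduced norm of a cyclic algebra at every place of a curve. We show that it already follows from the dimension formula, by comparing the codimensions of the images of multiplication by one element. The proof uses no reduced norm and no determinant. It gives the full theorem, over any base field and with ramified evaluation places allowed. We also include a short deduction of their asymptotic bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The sum-rank metric interpolates between the Hamming metric and the rank metric. We only need it for square blocks. Let $V_1,\dots,V_s$ be vector spaces of dimension $r$ over a field $k$, and put
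\[\HH\coloneqq\End_k(V_1)\times\dots\times\End_k(V_s).\]

\begin{definition*}
The \emph{sum-rank weight} of $\psi=(\psi_1,\dots,\psi_s)\in\HH$ is $w_{\srk}(\psi)\coloneqq\sum_i\rk\psi_i$. A \emph{code} is a $k$-subspace of $\HH$. We write $\kappa$ for its dimension and $d$ for its \emph{minimum distance}, the least weight of a nonzero element.
\end{definition*}

In this metric, the role of Reed--Solomon codes is played by the linearized Reed--Solomon codes of Mart\'inez-Pe\~nas~\cite{MP18}. Berardini and Caruso~\cite{BC} extended them to curves of any genus. Starting from a cyclic cover $Y\to X$ of degree $r$ and a divisor $E$ on $Y$, they define a Riemann--Roch space $\Lambda(E)$ inside a division algebra, and an evaluation map $\alpha:\Lambda(E)\to\HH$. The image of $\alpha$ is a \emph{linearized Algebraic Geometry code}. Their main result \cite[Thm.~3.5]{BC} consists of a lower bound on $\kappa$ and of the Goppa-type bound $d\geq sr-\deg E$.

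\subsection*{Motivations}

In~\cite{BC}, the bound on $\kappa$ is a short computation with the Riemann--Roch theorem. The bound on $d$ takes much more work. One constructs the reduced norm of $f\in\Lambda(E)$, bounds its poles, compares it with the determinants of the evaluations of $f$, and bounds its zeros. The subsequent papers that we know of rely on this argument. Berardini, Caruso and Drain~\cite{BCD} prove a Riemann--Roch theorem with vanishing conditions at unramified evaluation places, but derive its vanishing statement in negative degree from \cite[Thm.~3.5]{BC}. Beelen, Berardini, Gruica and Montanucci also take the distance bound from there \cite[Thm.~III.1]{BBGM}.

\subsection*{Our contribution}

We deduce the bound on $d$ from the computation that gives the bound on $\kappa$. Let $f\in\Lambda(E)$ be nonzero and let $G$ be a large auxiliary divisor. Then $f\Lambda(G)$ has codimension $r\deg E$ in $\Lambda(E+G)$, while $\alpha(f)\HH$ has codimension $r\big(sr-w_{\srk}(\alpha(f))\big)$ in $\HH$. We check that the first codimension is at least the second, and this is the desired bound.

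Counting zeros through the size of the quotient by a principal ideal is a classical idea. Ideals are used in a similar way for Ore polynomials, that is, in genus zero, by Caruso and Durand \cite[Prop.~1.12]{CD}, and for maximal orders over number fields by Maire and Page~\cite{MaPa}. What we add is that the dimension formula alone controls this quotient for the codes of~\cite{BC}. The construction of the codes and the dimension formula (Lemma~\ref{lem:dim}) are due to Berardini and Caruso. We reprove everything that we use from their paper.

\subsection*{Organisation of the paper}

Section~\ref{sec:ore} sets up the algebra, and Section~\ref{sec:curves} its Riemann--Roch spaces. In Section~\ref{sec:codes} we recall the codes, prove the main theorem (Theorem~\ref{th:main}) and derive the asymptotic bound. Section~\ref{sec:conclusion} compares the two proofs.

\section{Ore polynomials and lattices}\label{sec:ore}

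\subsection{The algebra $D$}\label{ssec:D}

Let $L/K$ be a cyclic field extension of degree $r$, let $\Phi$ generate its Galois group, and let $x\in K^\times$. We work in the $K$-algebra
\[D\coloneqq L[T;\Phi]/(T^r-x)=\bigoplus_{j=0}^{r-1}L\,T^j,\]
in which $Ta=\Phi(a)T$ for $a\in L$, and $T^r=x$.

Let $K'$ be a field containing $K$, and extend $\Phi$ to a $K'$-linear automorphism of $L'=K'\otimes_KL$. Independence of characters gives $\End_K(L)=\bigoplus_{j=0}^{r-1}L\,\Phi^j$. Extending scalars, we get
\begin{equation}\label{eq:artin}
\End_{K'}(L')=\bigoplus_{j=0}^{r-1}L'\,\Phi^j.
\end{equation}
For $u\in L'$, put $u^{[j]}\coloneqq u\,\Phi(u)\cdots\Phi^{j-1}(u)$, so that $(u\Phi)^j=u^{[j]}\Phi^j$ and $u^{[r]}=N_{L'/K'}(u)$. If $u^{[r]}=x$, then $u\Phi$ satisfies the defining relations of $T$. Evaluation at $u\Phi$ is then a morphism of $K$-algebras
\begin{equation}\label{eq:eval}
D\longrightarrow\End_{K'}(L'),\qquad \sum_j f_jT^j\longmapsto\sum_j f_j\,u^{[j]}\,\Phi^j.
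\end{equation}

\subsection{Over power series rings}

We record a standard fact on lattices.

\begin{lemma}\label{lem:lattice}
Let $A\subset B$ be free $k[[t]]$-modules of the same finite rank, and let $\mu$ be an injective endomorphism of $B$ with $\mu A\subset A$. Then $t^NA\subset\mu A$ for $N$ large, and $\dim_kA/\mu A=\dim_kB/\mu B$.
\end{lemma}

\begin{proof}
As $\mu A$ and $B$ have the same rank, $B/\mu A$ is killed by a power of $t$ and is finite dimensional over $k$. Its dimension equals both $\dim_kB/A+\dim_kA/\mu A$ and $\dim_kB/\mu B+\dim_k\mu B/\mu A$. Finally, $\mu$ induces an isomorphism $B/A\simeq\mu B/\mu A$.
\end{proof}

\section{Curves and Riemann--Roch spaces}\label{sec:curves}

\subsection{Divisors on a cyclic cover}

From now on, $\pi:Y\to X$ is a surjective map of smooth projective irreducible curves over a field $k$. We assume that $L=k(Y)$ is cyclic of degree $r$ over $K=k(X)$, and we take $\Phi$, $x$ and $D$ as in Subsection~\ref{ssec:D}. Degrees and dimensions are taken over $k$ unless stated otherwise.

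The letter $\pl$ denotes a place of $X$, the letter $\ql$ a place of $Y$, and $v_\ql$ is the normalized valuation at $\ql$. If $e_\pl$ is the ramification index above $\pl$, the divisor $\pi^*\pl=e_\pl\sum_{\ql|\pl}\ql$ is invariant under $\Phi$ and has degree $r\deg\pl$. For $a\in L^\times$, and in particular for $a=x$, we write $(a)$ for the divisor of $a$ \emph{on $Y$}. It has degree zero.

For a divisor $F$ on $Y$ with integer coefficients, let $L_Y(F)=\{a\in L^\times\mid(a)+F\geq0\}\cup\{0\}$. We use the Riemann--Roch theorem in the following form \cite[Thms.~1.4.17 and~1.5.17]{S09}:
\begin{equation}\label{eq:RR}
\dim L_Y(F)\geq\deg F-(g_Y-1),\quad\text{with equality if }\deg F>2g_Y-2.
\end{equation}
As in~\cite{BC}, the field of constants $k'$ of $L$ may be larger than $k$. The genus $g_Y$ is relative to $k$, meaning that $g_Y-1=[k':k](g'-1)$, where $g'$ is the genus of $L/k'$.

\subsection{Riemann--Roch spaces in $D$}

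For $\ql|\pl$, let $b_\pl$ be the order of $v_\ql(x)/r=e_\pl v_\pl(x)/r$ in $\Q/\Z$. It divides $r$, and equals $1$ for almost all $\pl$. We call a $\Q$-divisor $F=\sum_\ql n_\ql\ql$ on $Y$ \emph{admissible} if $b_{\pi(\ql)}n_\ql\in\Z$ for all $\ql$. The admissible divisors form a group which contains all divisors with integer coefficients.

\begin{definition}[{\cite[Def.~2.3]{BC}}]
For $F$ admissible, we set
\[\Lambda(F)\coloneqq\Big\{\sum_{j=0}^{r-1}f_jT^j\in D\ \Big|\ v_\ql(f_j)+\tfrac jr\,v_\ql(x)+n_\ql\geq0\ \text{ for all $j$ and $\ql$}\Big\}.\]
\end{definition}

\begin{lemma}\label{lem:product}
If $F$ is admissible and $G$ is the pullback of a divisor on $X$, then $\Lambda(F)\,\Lambda(G)\subset\Lambda(F+G)$.
\end{lemma}

\begin{proof}
Attach to a nonzero monomial $aT^j$, with $j\geq0$, the divisor $(aT^j)\coloneqq(a)+\frac jr(x)$. It does not change when $T^r$ is replaced by $x$, and $\Lambda(F)$ is spanned by the monomials with divisor at least $-F$. Since $\Phi$ fixes $(x)$, the product $aT^j\cdot a'T^h=a\,\Phi^j(a')\,T^{j+h}$ has divisor $(aT^j)+\Phi^j\big((a'T^h)\big)$. The lemma follows because $\Phi$ fixes $G$.
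\end{proof}

The next lemma is \cite[Lem.~2.5, Cor.~2.6 and Rem.~2.7]{BC}. The divisor $\Delta$ in its proof is the different divisor of~\cite{BCD}. We put
\[c\coloneqq r(g_Y-1)+\frac{r^2}2\sum_\pl\frac{b_\pl-1}{b_\pl e_\pl}\deg\pl.\]

\begin{lemma}\label{lem:dim}
For $F$ admissible, we have $\dim\Lambda(F)\geq r\deg F-c$, with equality whenever $\deg F$ is large enough.
\end{lemma}

\begin{proof}
For $0\leq j<r$, write $F+\frac jr(x)=F_j+R_j$, where $F_j$ has integer coefficients and $R_j$ has coefficients in $[0,1)$. Then
\[\Lambda(F)=\bigoplus_{j=0}^{r-1}L_Y(F_j)\,T^j\qquad\text{and}\qquad\deg F_j=\deg F-\deg R_j.\]
Fix $\ql|\pl$. As $j$ varies, the coefficient of $\ql$ in $R_j$ takes each of the values $0,\frac1{b_\pl},\dots,\frac{b_\pl-1}{b_\pl}$ exactly $r/b_\pl$ times. Therefore $R_j\leq\Delta$ and $\sum_jR_j=\frac r2\Delta$, where $\Delta\coloneqq\sum_\pl\frac{b_\pl-1}{b_\pl e_\pl}\,\pi^*\pl$. Since $c=r(g_Y-1)+\frac r2\deg\Delta$, summing~\eqref{eq:RR} over the $F_j$ gives the inequality, with equality if $\deg F>2g_Y-2+\deg\Delta$.
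\end{proof}

\section{The codes and their parameters}\label{sec:codes}

\subsection{The construction}

Fix distinct rational places $\pl_1,\dots,\pl_s$ of $X$, with uniformizers $t_1,\dots,t_s$. The divisor $P\coloneqq\pi^*(\pl_1+\dots+\pl_s)$ has degree $sr$. Fix also an admissible divisor $E$ whose support is disjoint from that of $P$.

Let $K_i=k((t_i))$ be the completion of $K$ at $\pl_i$, and let $L_i=K_i\otimes_KL=\prod_{\ql|\pl_i}L_\ql$. The product $\OO_i\subset L_i$ of the valuation rings of the $L_\ql$ is stable under $\Phi$ and free of rank $r$ over $k[[t_i]]$. The ambient space $\HH$ is built on the spaces $V_i\coloneqq\OO_i/t_i\OO_i$. The hypotheses of~\cite{BC} are the following.

\begin{itemize}
\item[\textbf{(H1)}] A product of two nonzero elements of $D$ is nonzero.
\item[\textbf{(H2)}] For each $i$, there is $u_i\in L_i^\times$ such that $N_{L_i/K_i}(u_i)=x$ and $v_\ql(u_i)=v_\ql(x)/r$ for all $\ql|\pl_i$.
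\end{itemize}

Assume (H2), and let $\varepsilon_i:D\to\End_{K_i}(L_i)$ be the evaluation~\eqref{eq:eval} at $u_i\Phi$. Its target contains the two rings
\[A_i\coloneqq\bigoplus_{j=0}^{r-1}\OO_i\,\Phi^j\quad\subset\quad B_i\coloneqq\End_{k[[t_i]]}(\OO_i).\]
The sum is direct by~\eqref{eq:artin}, so both rings are free of rank $r^2$ over $k[[t_i]]$. We write $A=\prod_iA_i$, $B=\prod_iB_i$, $\varepsilon=(\varepsilon_i)_i$ and $t=(t_i)_i$. Note that $B/tB=\HH$.

The automorphism $\Phi$ permutes the places $\ql|\pl_i$, and $u_i$ has the same valuation at all of them. Hence, for $f=\sum_jf_jT^j$, the coefficient $f_ju_i^{[j]}$ of $\Phi^j$ in $\varepsilon_i(f)$ has valuation $v_\ql(f_j)+\frac jrv_\ql(x)$ at $\ql$. This is the quantity that occurs in the definition of $\Lambda(F)$. Moreover, $v_\ql(t_i)$ is the coefficient of $\ql$ in $P$. So, for any admissible $F$ with support disjoint from that of $P$ and any integer $N\geq0$,
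\begin{equation}\label{eq:kernel}
\varepsilon(\Lambda(F))\subset A\qquad\text{and}\qquad\ker\big(\Lambda(F)\to A/t^NA\big)=\Lambda(F-NP).
\end{equation}

\begin{definition}[{\cite[Def.~3.3]{BC}}]
We denote by $\CC(x;E;\pl_1,\dots,\pl_s)$ the image of the composite map
\[\alpha:\ \Lambda(E)\xrightarrow{\ \varepsilon\ }A\subset B\longrightarrow B/tB=\HH.\]
\end{definition}

\subsection{Dimension and minimum distance}

\begin{theorem}[{\cite[Thm.~3.5]{BC}}]\label{th:main}
Suppose that \textup{(H1)} and \textup{(H2)} hold and that $\deg E<sr$. Then the parameters of $\CC(x;E;\pl_1,\dots,\pl_s)$ satisfy
\begin{align*}
\kappa&\geq r\deg E-r(g_Y-1)-\frac{r^2}2\sum_\pl\frac{b_\pl-1}{b_\pl e_\pl}\deg\pl,\\
d&\geq sr-\deg E.
\end{align*}
\end{theorem}

\begin{proof}
Let $f\in\Lambda(E)$ be nonzero, and put $\varphi=\varepsilon(f)\in A$. We shall prove that
\begin{equation}\label{eq:chain}
r\big(sr-w_{\srk}(\alpha(f))\big)\ \overset{\text{(a)}}{\leq}\ \dim B/\varphi B\ \overset{\text{(b)}}{=}\ \dim A/\varphi A\ \overset{\text{(c)}}{\leq}\ r\deg E.
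\end{equation}

(a) Reduction modulo $t$ maps $B/\varphi B$ onto $\HH/\alpha(f)\HH$. The latter space has dimension $sr^2-r\,w_{\srk}(\alpha(f))$, because $\psi\End_k(V_i)=\Hom_k(V_i,\im\psi)$ for every $\psi\in\End_k(V_i)$.

(b) As $D$ is finite dimensional over $K$, hypothesis (H1) makes $f$ invertible in $D$. So left multiplication by $\varepsilon_i(f)$ is injective on $B_i$, and it preserves the ring $A_i$. Applying Lemma~\ref{lem:lattice} for each $i$, we obtain (b), together with an integer $N\geq0$ such that $t^NA\subset\varphi A$.

(c) Pick a place $\pl_0$ of $X$ other than $\pl_1,\dots,\pl_s$. Let $G$ be a multiple of $\pi^*\pl_0$ so large that Lemma~\ref{lem:dim} is an equality for $G$, $E+G$ and $E+G-NP$. By~\eqref{eq:kernel}, the map $\Lambda(E+G)\to A/t^NA$ has rank
\[\dim\Lambda(E+G)-\dim\Lambda(E+G-NP)=rN\deg P=Nsr^2=\dim A/t^NA.\]
It is thus surjective, and so is $\Lambda(E+G)\to A/\varphi A$. By Lemma~\ref{lem:product}, $f\Lambda(G)$ is a subspace of $\Lambda(E+G)$. It lies in the kernel of this last map, since $\varepsilon(f\Lambda(G))=\varphi\,\varepsilon(\Lambda(G))\subset\varphi A$. It has the same dimension as $\Lambda(G)$, since $f$ is invertible. Therefore
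\[\dim A/\varphi A\leq\dim\Lambda(E+G)-\dim\Lambda(G)=r\deg E.\]

This proves~\eqref{eq:chain}, whence $w_{\srk}(\alpha(f))\geq sr-\deg E>0$. We get both the bound on $d$ and the injectivity of $\alpha$. Thus $\kappa=\dim\Lambda(E)$, and Lemma~\ref{lem:dim} gives the bound on $\kappa$.
\end{proof}

\begin{remark}
When every $\pl_i$ is unramified in $Y$, one has $A=B$ (see \cite[\S1.2]{BCD}) and equality (b) is trivial. Its purpose is to cover ramified places, where $A_i$ need not map onto $\End_k(V_i)$. For instance, if $L_i=k((\sqrt{t_i}))$ in characteristic other than $2$, every element of $A_i$ preserves the line of $V_i$ spanned by $\sqrt{t_i}$.
\end{remark}

\subsection{Isotrivial covers and asymptotic behaviour}

For completeness, we deduce the bound that Berardini and Caruso compare with the Gilbert--Varshamov bound. We use an explicit tower of curves. Such towers were applied to these codes in~\cite{BBGM}, where the bound of~\cite{BC} is improved, and we claim no novelty for this subsection.

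Take $k=\F_q$ and $\ell=\F_{q^r}$. Assume that $k$ is the field of constants of $K$, and let $L=\ell K$. Then $e_\pl=1$ for all $\pl$, rational places are inert, and $g_Y-1=r(g_X-1)$. We have $V_i=\ell$, and $\alpha$ is $\ell$-linear for multiplication on the left. The code has $\ell$-length $sr$ and $\ell$-dimension $\kappa/r$. Its \emph{rate} is $\kappa/(sr^2)$ and its \emph{relative minimum distance} is $d/(sr)$.

\begin{theorem}[{\cite[Thm.~3.10]{BC}}]\label{th:asymptotic}
Let $q$ be a square, and let $R,\delta\in(0,1)$ satisfy
\[R<1-\delta-\frac2{\sqrt q-1}+\frac1{r(\sqrt q-1)}.\]
Then there are arbitrarily long $\ell$-linear linearized Algebraic Geometry codes whose rate is at least $R$ and whose relative minimum distance is at least $\delta$.
\end{theorem}

\begin{proof}
Put $q_0=\sqrt q$. For $h\geq1$, let $M=q_0^h$ and let $K=k(z_0,\dots,z_h)$, where
\[z_{j+1}^{q_0}+z_{j+1}=\frac{z_j^{q_0}}{z_j^{q_0-1}+1}\qquad(0\leq j<h).\]
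Garcia and Stichtenoth \cite[\S3]{GS96} prove the following facts. The field $K$ has field of constants $k$ and genus $g_X\leq q_0M$. One has $[K:k(z_h)]=M$, and $z_h$ has a simple pole at a rational place $\pl_\infty$. There are $s=q_0(q_0-1)M$ rational places $\pl_1,\dots,\pl_s$ at which each $z_j$ takes a value $a\in k$ with $a^{q_0}+a\neq0$. We choose $x=z_h$.

The function $x$ is a unit at each $\pl_i$. In an unramified extension of local fields with finite residue fields, every unit is the norm of a unit \cite[Ch.~V, \S2]{Serre}. So (H2) holds.

To check (H1), let $\ql_\infty$ be the only place above $\pl_\infty$, and give a nonzero monomial $aT^j$ the order $v_{\ql_\infty}(a)-j/r$. Orders add under multiplication, because $\Phi$ fixes $\ql_\infty$ and $v_{\ql_\infty}(x)=-1$. The nonzero terms of an element of $D$ have distinct orders, as these differ modulo $\Z$. When we expand a product of two nonzero elements, the product of their lowest terms is thus the only term of least order, and it cannot cancel.

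Let $m=\lfloor(1-\delta)sr\rfloor$. Since $b_{\pl_\infty}=r=\deg\ql_\infty$, the divisor $E=\frac mr\ql_\infty$ is admissible of degree $m<sr$. Theorem~\ref{th:main} gives $d\geq\delta sr$. The places with $b_\pl>1$ are zeros or poles of $x$, so their degrees add up to at most $2M$. As $b_\pl\leq r$, the same theorem gives
\[\frac\kappa r\geq m-r(g_X-1)-(r-1)M\geq(1-\delta)sr-(2r-1)q_0M.\]
Dividing by $sr$, we find that the rate is at least $1-\delta-\frac{2r-1}{r(q_0-1)}>R$, for every $h$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Comparison with Berardini and Caruso's proof}

The two proofs of Theorem~\ref{th:main} share the construction of the code and Lemma~\ref{lem:dim}. For the minimum distance, \cite{BC} needs in addition:
\begin{itemize}
\item the reduced norm, its matrix, and the fact that it takes values in $K$ (\S1.1 there);
\item its invariance under $T\mapsto uT$ and its identification with the determinant of the evaluation, through a splitting of $L\otimes_KL$ (Lemma~1.3);
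\item a lower bound on its valuation at every place, obtained by expanding the determinant and averaging over the places above (Proposition~1.6);
\item a second lower bound at the evaluation places (Proposition~1.7);
\item a rounded divisor on $X$ that collects these estimates, and a bound on its degree.
\end{itemize}
Here these steps are replaced by Lemmas~\ref{lem:lattice} and~\ref{lem:product} and by the count~\eqref{eq:chain}. The zeros and poles of $x$ and the genus enter only through the constant $c$, which cancels in both differences of step~(c). Completions are taken only at the places where the definition of the code requires them.

\subsection{Perspectives}

The proof of~\eqref{eq:chain} uses (H1) only to invert $f$. Moreover, the choice of a basis of $\OO_i$ identifies $B_i/\varepsilon_i(f)B_i$ with $r$ copies of $\OO_i/\varepsilon_i(f)\OO_i$. Under (H2) alone, steps (b) and (c) therefore give
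\[\sum_{i=1}^s\dim\OO_i/\varepsilon_i(f)\OO_i\leq\deg E\]
for every $f\in\Lambda(E)$ that is invertible in $D$. This inequality counts zeros with multiplicities, and it may be useful for codes obtained by reducing modulo higher powers of the $t_i$.

\begin{thebibliography}{9}

\bibitem{BBGM}
P.~Beelen, E.~Berardini, A.~Gruica and M.~Montanucci,
\emph{Explicit and asymptotically good constructions of Algebraic Geometry codes in the sum-rank metric},
arXiv:2606.09448, 2026.

\bibitem{BC}
E.~Berardini and X.~Caruso,
\emph{Algebraic Geometry codes in the sum-rank metric},
IEEE Trans. Inform. Theory \textbf{70} (2024). Statements are numbered as in the arXiv version, first posted in March 2023; Theorem~3.5 there is Theorem~2 in the journal.

\bibitem{BCD}
E.~Berardini, X.~Caruso and F.~Drain,
\emph{Duality and decoding of linearized Algebraic Geometry codes},
arXiv:2603.11826, 2026.

\bibitem{CD}
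X.~Caruso and A.~Durand,
\emph{Duals of linearized Reed--Solomon codes},
arXiv:2110.12675, 2021.

\bibitem{GS96}
A.~Garcia and H.~Stichtenoth,
\emph{On the asymptotic behaviour of some towers of function fields over finite fields},
J. Number Theory \textbf{61} (1996), 248--273.

\bibitem{MaPa}
C.~Maire and A.~Page,
\emph{Codes from unit groups of division algebras over number fields},
arXiv:1804.07108, 2018.

\bibitem{MP18}
U.~Mart\'inez-Pe\~nas,
\emph{Skew and linearized Reed--Solomon codes and maximum sum rank distance codes over any division ring},
J. Algebra \textbf{504} (2018), 587--612.

\bibitem{Serre}
J.-P.~Serre,
\emph{Local Fields},
Graduate Texts in Mathematics 67, Springer, 1979.

\bibitem{S09}
H.~Stichtenoth,
\emph{Algebraic Function Fields and Codes}, 2nd ed.,
Graduate Texts in Mathematics 254, Springer, 2009.

\end{thebibliography}

\end{document}
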